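\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Ds}{\mathcal D^{s,2}}
\newcommand{\Cs}{\operatorname{cap}_s}
\newcommand{\Cn}{\operatorname{cap}_1}
\newcommand{\Cl}{\operatorname{cap}_{\log}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp stability for fractional capacities of every order]{A sharp stability inequality for fractional capacities of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
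We prove that the isocapacitary deficit of the fractional (Riesz) capacity of order $s$ in $\R^n$ is at least $c_n\,s(n-2s)$ times the square of the Fraenkel asymmetry, for every $n\ge2$ and every $0<s<n/2$. On the line the same estimate holds with the first power of the asymmetry. Both the exponents and the dependence on $s$ are optimal. For $s>1$ the result includes the minimality of the ball, which we deduce from a sharp comparison with the Newtonian capacity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\R^n$, $n\ge3$, no set has smaller Newtonian capacity than the ball of the same volume. The stability problem asks how close to a ball a set must be if its capacity is almost minimal. Closeness is usually measured by the \emph{Fraenkel asymmetry}
\[
\A(\Omega)=\min\left\{\frac{|\Omega\Delta B'|}{|\Omega|}\colon B'\text{ is a ball with }|B'|=|\Omega|\right\}.
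\]
Hall, Hayman and Weitsman \cite{HHW} conjectured that the relative excess of capacity controls $\A(\Omega)^2$. The planar version, for the logarithmic capacity, was treated by Hansen and Nadirashvili \cite{HN}. For general sets in higher dimension, Fusco, Maggi and Pratelli \cite{FMP} obtained the exponent $4$, and De Philippis, Marini and Mukoseeva \cite{DMM} proved the conjecture.

The same question can be asked for a whole scale of capacities. Let $n\ge1$ and $0<s<n/2$. The \emph{fractional capacity} of order $s$ of a compact set $K\subset\R^n$ is
\begin{equation}\label{eq:cap}
\Cs(K)=\inf\{\E(\phi)\colon \phi\in C_c^\infty(\R^n),\ \phi\ge1\text{ on }K\},\qquad
\E(\phi)=\int_{\R^n}|(-\Delta)^{s/2}\phi|^2\,dx .
\end{equation}
Up to a constant factor, it is the capacity of the Riesz kernel $|x|^{2s-n}$, and $s=1$ is the Newtonian case. For a measurable set we take the supremum over its compact subsets. If $0<|\Omega|<\infty$ and $B$ is the closed unit ball, the \emph{isocapacitary deficit} is
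\[
d_s(\Omega)=\frac{|\Omega|^{(2s-n)/n}\Cs(\Omega)}{|B|^{(2s-n)/n}\Cs(B)}-1 .
\]

For $s<1$ the inequality $d_s\ge0$ is due to Watanabe \cite{Wat}; see also \cite{Bet,MH}, which address a question of Mattila \cite{Mat}. In this range Cinti, Ognibene and Ruffini \cite[Theorem 1.1]{COR} proved that $d_s(\Omega)\ge c(n,s)\A(\Omega)^{3/s}$, and recorded the conjecture that the right exponent is $2$. Wang and Liu \cite{WL} have recently obtained the exponent $2$ for $n\ge2$ and $0<s<1$, with a constant whose dependence on $s$ is not specified. They follow the level sets of the Caffarelli--Silvestre extension, developing a method introduced for the torsion problem in \cite{GMR,GNR}. For $s>1$ symmetrization no longer lowers the energy $\E$ in general, and to our knowledge even the inequality $d_s\ge0$ has not been established.

Our main result covers all dimensions and all orders, and it determines the size of the best constant as a function of $s$. Set
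\[
\alpha_1=1,\qquad \alpha_n=2\quad\text{for }n\ge2 .
\]

\begin{theorem}\label{main}
For every $n\ge1$ there is $c_n>0$, depending only on $n$, such that
\begin{equation}\label{eq:main}
d_s(\Omega)\ge c_n\,s\,(n-2s)\,\A(\Omega)^{\alpha_n}
\end{equation}
for every $s\in(0,n/2)$ and every measurable $\Omega\subset\R^n$ with $0<|\Omega|<\infty$.
\end{theorem}

The orders $s>1$ are reached through our second result. It says that the ball maximizes the Newtonian capacity among sets of given $s$-capacity.

\begin{theorem}\label{compare}
Let $n\ge3$ and $1<s<n/2$. For every compact $K\subset\R^n$,
\[
\left(\frac{\Cs(K)}{\Cs(B)}\right)^{\frac1{n-2s}}\ge\left(\frac{\Cn(K)}{\Cn(B)}\right)^{\frac1{n-2}} .
\]
\end{theorem}

This belongs to the family of inequalities between two Riesz capacities conjectured by Clark and Laugesen \cite{CL}. Another member of that family, the P\'olya--Szeg\H o conjecture comparing the orders $1/2$ and $1$, was recently proved by Deng \cite{Deng}.

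Neither the exponent nor the factor $s(n-2s)$ in \eqref{eq:main} can be improved.

\begin{proposition}\label{sharp}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] For each $s\in(0,n/2)$ there are compact sets $\Omega_\eps$ with $0<\A(\Omega_\eps)\to0$ and $d_s(\Omega_\eps)=O(\A(\Omega_\eps)^{\alpha_n})$ as $\eps\to0$.
\item[(ii)] There is a compact set $\Omega$ with $\A(\Omega)>0$ such that $d_s(\Omega)\le C_n\,s(n-2s)$ for all $s\in(0,n/2)$.
\end{enumerate}
\end{proposition}

Since \eqref{eq:main} has the right order as $s\nearrow n/2$, it passes to the limit. Recall that the logarithmic capacity $\Cl(K)$ is the supremum of $\exp\iint\log|x-y|\,d\mu(x)\,d\mu(y)$ over probability measures $\mu$ on $K$.

\begin{corollary}\label{cor}
For every $n\ge1$ there is $c_n'>0$ such that every compact $\Omega\subset\R^n$ with $|\Omega|=|B|$ satisfies
\[
\Cl(\Omega)\ge\Cl(B)\big(1+c_n'\A(\Omega)^{\alpha_n}\big).
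\]
\end{corollary}

The constant $c_n$ can in principle be computed from the proof. We make no claim about its optimal dependence on the dimension.

\subsection{Strategy of the proof of Theorem \ref{main}}
Let $n\ge2$, $s<1$ and $|\Omega|=|B|$. We use neither the extension problem nor the quantitative isoperimetric inequality. The starting point is the strong subadditivity of capacity,
\[
\Cs(\Omega)+\Cs(B)\ge\Cs(\Omega\cup B)+\Cs(\Omega\cap B).
\]
If one applies the isocapacitary inequality to the two sets on the right, one loses a multiple of $|\Omega\setminus B|^2$. On the other hand, the Poisson kernel of the ball gives a remainder in the subadditivity inequality. This remainder is an interaction between a charge on $\Omega\setminus B$ and a charge on $B\setminus\Omega$, and it is also of order $|\Omega\setminus B|^2$. The gain exceeds the loss as soon as the mean of $|x-y|^{-n}$ with respect to the two normalized charges is larger than $1/2$.

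To check this condition we use polarization twice. First, it allows us to assume that $\Omega$ lies in a ball of radius close to $1$. Second, if the origin is the barycenter of the equilibrium measure, the capacity lost under polarization controls the oscillation of the potential on a fixed sphere around $\Omega$. A small oscillation forces the two charges to be interlaced, and the mean in question is then essentially at least $e^{-1/2}$.

The estimate is uniform in $s$, so the Newtonian case follows in the limit. For $s>1$ we follow the Newtonian equilibrium measures of the level sets of the Newtonian potential, and show that a suitable power of their Riesz energy is a concave function of the level. This is in the spirit of the monotonicity formulas of Agostiniani and Mazzieri \cite{AM}, which concern local integrals over the same level sets. The case $n=1$ is handled by monotone transport.

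\section{Preliminaries}

We write $B_R$ for the closed ball of radius $R$ centered at the origin, $\|\nu\|$ for the mass of a measure $\nu$, and
\[
\beta=\frac{n-2s}{n},\qquad\text{so that}\qquad \beta(1-\beta)=\frac{2s(n-2s)}{n^2}.
\]
Unless we say otherwise, the positive constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $n$.

\subsection{The fractional capacity}
We collect some classical facts, for which we refer to \cite{Lan,AH,FOT}. The fundamental solution of $(-\Delta)^s$ is
\[
G(x)=\gamma|x|^{2s-n},\qquad\gamma=\frac{\Gamma(n/2-s)}{4^s\pi^{n/2}\Gamma(s)} .
\]
Put $I_p(\mu)=\iint|x-y|^{-p}\,d\mu(x)\,d\mu(y)$, and let $V_p(K)$ be the minimum of $I_p$ over probability measures on the compact set $K$. For all $0<s<n/2$,
\begin{equation}\label{eq:dual}
\Cs(K)=\frac1{\gamma\,V_{n-2s}(K)} .
\end{equation}

In the rest of this section $0<s<\min\{1,n/2\}$. The bilinear form associated with $\E$ is then
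\begin{equation}\label{eq:gagliardo}
\E(\phi,\psi)=\frac{c_{n,s}}2\iint\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}\,dx\,dy,\qquad c_{n,s}\asymp s(1-s).
\end{equation}
Thus \eqref{eq:cap} differs from the capacity in \cite{COR} by a factor which cancels in the deficit. Let $\Ds$ be the completion of $C_c^\infty(\R^n)$ in the norm $\E^{1/2}$. We use quasi-continuous representatives, and ``q.e.'' means outside a set of zero capacity.

A compact set $K$ carries an \emph{equilibrium measure} $\mu_K$, which does not charge sets of zero capacity. Its \emph{potential} $u_K=G*\mu_K\in\Ds$ satisfies $0\le u_K\le1$ and $u_K=1$ q.e.\ on $K$. Moreover $\E(u_K,\phi)=\int\phi\,d\mu_K$ for all $\phi\in\Ds$, and
\[
\Cs(K)=\|\mu_K\|=\E(u_K)=\min\{\E(\phi)\colon\phi\in\Ds,\ \phi\ge1\text{ q.e.\ on }K\}.
\]
We set $v_K=1-u_K$. If $K\subset L$ are compact, then $\mu_K$ is the balayage of $\mu_L$ onto $K$, and in particular
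\begin{equation}\label{eq:nested}
\mu_L|_K\le\mu_K,\qquad \E(u_K,u_L)=\Cs(K).
\end{equation}

\subsection{The ball and its Poisson kernel}
The following formulas go back to M. Riesz; see \cite{BGR} and \cite{Lan}. Put
\begin{equation}\label{eq:const}
\Lambda=\Cs(B)=\frac{4^s\pi^{n/2}\Gamma(n/2)}{\Gamma(n/2-s)\Gamma(n/2+1-s)}\asymp\beta,\qquad
\kappa=\gamma\Lambda=\frac{\Gamma(n/2)}{\Gamma(s)\Gamma(n/2+1-s)}\asymp s .
\end{equation}
Then $d\mu_{B_R}=\Lambda R^{n-2s}m_R\,dy$, where $m_R$ is the probability density
\begin{equation}\label{eq:m}
m_R(y)=\frac{\Gamma(n/2+1-s)}{\pi^{n/2}\Gamma(1-s)}\,R^{2s-n}(R^2-|y|^2)^{-s}\,\mathbf 1_{\{|y|<R\}} .
\end{equation}
For $|z|>R$, the balayage of the Dirac mass at $z$ onto $B_R$ has density
\begin{equation}\label{eq:poisson}
P_R(z,y)=\kappa R^{n-2s}(|z|^2-R^2)^s\,|z-y|^{-n}\,m_R(y).
\end{equation}
Given $\phi\in\Ds$, let $P_R\phi$ be equal to $\phi$ on $B_R$ and to $\int P_R(\cdot,y)\phi(y)\,dy$ outside $B_R$. The operator $P_R$ is the orthogonal projection of $\Ds$ onto the orthogonal complement of $\{\psi\colon\psi=0\text{ q.e.\ on }B_R\}$, see \cite[Section 4.3]{FOT}. In particular $P_Ru_K=u_K$ whenever $K\subset B_R$.

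For $|z|>1$, the Green function $\mathcal G(z,x)=G(z-x)-\int P_1(z,y)G(y-x)\,dy$ of $\R^n\setminus B$ vanishes if $|x|\le1$. If $|x|>1$, then
\begin{equation}\label{eq:green}
\mathcal G(z,x)=G(z-x)\,\Theta\left(\frac{(|z|^2-1)(|x|^2-1)}{|z-x|^2}\right),\qquad v_B(x)=\Theta(|x|^2-1),
\end{equation}
where $\Theta(w)=\kappa\,(n/2-s)\int_0^wt^{s-1}(1+t)^{-n/2}\,dt$. Note that
\begin{equation}\label{eq:theta}
(1+w)^{-n/2}\,\frac{\kappa\beta}{1-\beta}\,w^s\le\Theta(w)\le\frac{\kappa\beta}{1-\beta}\,w^s .
\end{equation}

\subsection{Polarization and the isocapacitary inequality}
Let $H$ be a closed half-space. A bar denotes reflection in $\partial H$, for points, sets and functions. The \emph{polarization} of a compact set $\Omega$ is the compact set
\[
\Omega^H=\big((\Omega\cup\bar\Omega)\cap H\big)\cup(\Omega\cap\bar\Omega).
\]
It is obtained by moving to $\bar x$ each point $x\in\Omega\setminus H$ such that $\bar x\notin\Omega$. Thus $|\Omega^H|=|\Omega|$. Likewise, $u^H$ equals $\max\{u,\bar u\}$ in $H$ and $\min\{u,\bar u\}$ outside $H$. If $u\in\Ds$, then $u^H\in\Ds$ and $\E(u^H)\le\E(u)$, see \cite{Bae}. Since $(u_\Omega)^H=1$ q.e.\ on $\Omega^H$, we have $\Cs(\Omega^H)\le\Cs(\Omega)$.

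We shall use two further known results. First, every compact set of positive volume admits a sequence of successive polarizations which converges in $L^1$ to a ball \cite{BS,VS}. Second, the isocapacitary inequality \cite{Wat,Bet,MH} states that
\begin{equation}\label{eq:iso}
\Cs(K)\ge\Lambda\,(|K|/|B|)^\beta\qquad\text{for every compact }K .
\end{equation}

\begin{lemma}\label{bary}
If $\Omega\subset B_R$ is compact, then
\begin{equation}\label{eq:dipole}
\int y\,u_\Omega(y)\,d\mu_{B_R}(y)=\beta\int y\,d\mu_\Omega(y).
\end{equation}
If in addition $|\Omega|=|B|$ and $R=1+\eta\le2$, then the barycenter $b$ of $\mu_\Omega$ satisfies $|b|\le C\eta$.
\end{lemma}

\begin{proof}
For $|z|>R$, the identity $u_\Omega=P_Ru_\Omega$ reads
\[
\int|z-y|^{2s-n}\,d\mu_\Omega(y)=(|z|^2-R^2)^s\int|z-y|^{-n}u_\Omega(y)\,d\mu_{B_R}(y).
\]
Comparing the terms of order $|z|^{2s-n-1}$ as $|z|\to\infty$, we get \eqref{eq:dipole}. Since $\int y\,d\mu_{B_R}=0$, it follows from \eqref{eq:nested} and \eqref{eq:iso} that
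\[
\beta\Lambda|b|\le\beta\Cs(\Omega)|b|\le R\int v_\Omega\,d\mu_{B_R}=R\big(\Cs(B_R)-\Cs(\Omega)\big)\le R\Lambda(R^{n\beta}-1)\le C\Lambda\beta\eta .\qedhere
\]
\end{proof}

\section{Proof of the main result}

If $K_j\subset\Omega$ are compact and $|\Omega\setminus K_j|\to0$, then $\A(K_j)\to\A(\Omega)$ and $d_s(\Omega)\ge\limsup_j d_s(K_j)$. By this and by scaling, it suffices to prove Theorem \ref{main} when $\Omega$ is compact and $|\Omega|=|B|$.

\subsection{Orders below one}
Throughout this subsection $n\ge2$ and $0<s<1$. We first confine the set to a ball of radius close to $1$. The device in Step 1 below, stopping a continuous rearrangement at a prescribed distance from the optimizers, is used in other problems in \cite{Christ,DEFFL}.

\begin{lemma}[Confinement]\label{confine}
For every $\eta\in(0,1]$ there is $a_0=a_0(n,\eta)\in(0,1)$ with the following property. If $\Omega$ is compact, $|\Omega|=|B|$, $\A(\Omega)>0$ and $\eps>0$, then there is a compact set $\Omega'\subset B_{1+\eta}$ such that
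\[
|\Omega'|=|B|,\qquad\Cs(\Omega')\le(1+\eps)\Cs(\Omega),\qquad\A(\Omega')\ge\tfrac12\min\{\A(\Omega),a_0\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We may assume that $\A(\Omega)\le a_0$. Indeed, suppose that $\A(\Omega)>a_0$. Along a sequence of polarizations converging to a ball, there are a set $E$ and a half-space $H=\{x\cdot e\le t_0\}$ with $\A(E)>a_0\ge\A(E^H)$. The polarization of $E$ with respect to $\{x\cdot e\le t\}$ depends continuously on $t$ in $L^1$, and equals $E$ for large $t$. For some $t$ its asymmetry is exactly $a_0$, and we replace $\Omega$ by that set. After a translation we may also assume that $|\Omega\Delta B|=\A(\Omega)|B|$.

\textbf{Step 2.} Put $r=1+\eta/4$. Call a compact set $E$ \emph{admissible} if
\[
E\cap B_r=\Omega\cap B_r,\qquad|E|\le|B|,\qquad\Cs(E)\le\Cs(\Omega).
\]
Such a set satisfies $|E\setminus B|\le a_0|B|$. Let $E\subset B_T$ be admissible, with $T\ge1+\eta/2$, and put $h=(T-r)/10$. Then $h\ge\eta/40$ and $\eta/60\le h/T\le1/10$. We claim that $B_{T-h}$ contains admissible sets of volume arbitrarily close to $|E|$.

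Choose $(e,t)$ uniformly at random in $\Sp\times[T-4h,T-3h]$, and let $H=\{x\cdot e\le t\}$. For $x\in B_T\setminus H$ we have $|x|>r$ and
\[
|\bar x|^2=|x|^2-4t(x\cdot e-t)\le|x|^2,\qquad|\bar x|\ge2t-x\cdot e\ge T-8h>r .
\]
Hence $E^H$ is admissible, lies in $B_T$, and has the same volume as $E$.

Fix $x\in E\setminus B_{T-h}$. The event $\{x\cdot e\ge(1-h/T)|x|\}$ has probability at least $p_0=p_0(n,\eta)>0$. On this event $x\cdot e-t>h$, and so
\[
|\bar x|^2\le T^2-4h(T-4h)\le(T-h)^2 .
\]
Moreover $\bar x=x-2(x\cdot e-t)e$. Polar coordinates around $x$ show that the law of $\bar x$, restricted to this event, has density at most $Ch^{-n}\le C\eta^{-n}$. The probability that the event occurs and $\bar x\in E$ is therefore at most $C\eta^{-n}|E\setminus B|$, which is less than $p_0/2$ if $a_0$ is small. Thus $x$ is moved into $B_{T-h}$ with probability at least $p_0/2$, while no point leaves $B_{T-h}$. By Fubini's theorem, for some $H$,
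\[
|E^H\setminus B_{T-h}|\le(1-p_0/2)\,|E\setminus B_{T-h}| .
\]
We iterate this operation and then intersect with $B_{T-h}$. This proves the claim.

\textbf{Step 3.} Each use of the claim multiplies $T-r$ by $9/10$. Starting from $\Omega$, after finitely many uses we find an admissible $E\subset B_{1+\eta/2}$ with $|E|=\lambda^{-n}|B|$, where $\lambda\ge1$ is as close to $1$ as we wish. Let $B'=B+x_0$. If $|x_0|\le\eta/4$, then
\[
|B'\setminus E|=|B'\setminus\Omega|\ge\tfrac12\A(\Omega)|B| .
\]
If $|x_0|>\eta/4$, then $|B'\setminus E|\ge|B'\setminus B|-|E\setminus B|\ge(c\eta-a_0)|B|$, so the same lower bound holds when $a_0$ is small. It follows that $\A(\lambda E)\ge\A(\Omega)-2(1-\lambda^{-n})$. We take $\Omega'=\lambda E$ with $\lambda$ close to $1$.
\end{proof}

The next lemma shows that a small deficit makes the potential almost constant on the sphere of radius
\[
\rho=1+\frac1n .
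\]

\begin{lemma}[Oscillation of the potential]\label{osc}
Let $\Omega\subset B_{1+1/(4n)}$ be compact, with $|\Omega|=|B|$ and $\int y\,d\mu_\Omega=0$. Then
\[
\osc_{\partial B_\rho}u_\Omega\le C\sqrt{\beta(1-\beta)\,d_s(\Omega)} .
\]
\end{lemma}

\begin{proof}
Any two points of $\partial B_\rho$ are mirror images in a hyperplane through the origin. After a rotation, it is thus enough to bound $f=u-\bar u$ on $H\cap\partial B_\rho$, where $u=u_\Omega$ and $H=\{x_1\ge0\}$. We shall use that, for $x,y\in H$ and $\lambda>0$,
\begin{equation}\label{eq:reflect}
\frac{2\lambda\,x_1y_1}{|x-\bar y|^{\lambda+2}}\le\frac1{|x-y|^{\lambda}}-\frac1{|x-\bar y|^{\lambda}}\le\frac{2\lambda\,x_1y_1}{|x-y|^{\lambda+2}} .
\end{equation}
This follows from $|x-\bar y|^2=|x-y|^2+4x_1y_1$.

Let $f_+$ and $f_-$ be the functions, odd in $x_1$, which agree in $H$ with the positive and the negative part of $f$. Then
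\[
u=\tfrac12(u+\bar u)+\tfrac12(f_+-f_-),\qquad u^H=\tfrac12(u+\bar u)+\tfrac12(f_++f_-).
\]
Hence $f_\pm\in\Ds$. Since even and odd functions are orthogonal, $\E(u)-\E(u^H)=-\E(f_+,f_-)$.

Let $R\in J=[1+\frac1{4n},1+\frac1{2n}]$. As $P_Ru=u$ and $P_R\bar u=\bar u$, we have
\[
w:=P_Ru^H-u^H=P_Rf_+-f_+=P_Rf_--f_- .
\]
The function $P_Ru^H$ equals $1$ q.e.\ on $\Omega^H\subset B_R$, and its energy is $\E(u^H)-\E(w)$. By \eqref{eq:iso} this energy is at least $\Lambda$. Therefore
\begin{equation}\label{eq:twogains}
\Lambda\,d_s(\Omega)\ge-\E(f_+,f_-)+\E(w).
\end{equation}
By \eqref{eq:dipole}, $\int_Hy_1f\,m_R\,dy=\int y_1u\,m_R\,dy=0$. So we may define
\[
N_R=\int_Hy_1f_+\,m_R\,dy=\int_Hy_1f_-\,m_R\,dy,\qquad N=\fint_JN_R\,dR .
\]

We bound from below the two terms in \eqref{eq:twogains}. By \eqref{eq:m} we have $m_R(y)\le C(1-s)(R-|y|)^{-s}$ for $|y|<R$. Thus $\fint_Jm_R(y)\,dR\le C$, and $N\le C\int_{H\cap B_2}y_1f_\pm\,dy$. Since $f_+f_-=0$, formulas \eqref{eq:gagliardo} and \eqref{eq:reflect} give
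\begin{equation}\label{eq:gain1}
\begin{aligned}
-\E(f_+,f_-)&=2c_{n,s}\iint_{H\times H}f_+(x)f_-(y)\left(\frac1{|x-y|^{n+2s}}-\frac1{|x-\bar y|^{n+2s}}\right)dx\,dy\\
&\ge c\,s(1-s)N^2 .
\end{aligned}
\end{equation}
Next, for $z\in H\setminus B_R$,
\begin{equation}\label{eq:oddP}
P_Rf_\pm(z)=\kappa R^{n-2s}(|z|^2-R^2)^s\int_H\left(\frac1{|z-y|^n}-\frac1{|z-\bar y|^n}\right)f_\pm(y)\,m_R(y)\,dy .
\end{equation}
At each point one of $f_\pm$ vanishes, so that $w$ equals one of $P_Rf_\pm$ there. By \eqref{eq:reflect} we get $w(z)\ge c\,s\,z_1N_R$ for $z\in H$ with $2\le|z|\le3$. Fix a smooth function $\psi\not\equiv0$ which is odd in $x_1$, nonnegative in $H$, and supported in $\{2<|z|<3\}$. Since $\hat\psi(0)=0$, the integral $\int|\xi|^{-2s}|\hat\psi|^2\,d\xi$ is bounded uniformly for $s\in(0,1)$. As $w$ is odd,
\begin{equation}\label{eq:gain2}
c\,s\,N_R\le\int w\psi\,dz\le C\,\E(w)^{1/2}.
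\end{equation}
We insert \eqref{eq:gain1} and \eqref{eq:gain2} in \eqref{eq:twogains} and average over $R\in J$. This yields
\[
\Lambda\,d_s(\Omega)\ge c\big(s(1-s)+s^2\big)N^2=c\,sN^2 .
\]

Finally, let $z\in H\cap\partial B_\rho$, so that $\operatorname{dist}(z,B_R)\ge1/(2n)$. From $f=P_Rf_+-P_Rf_-$, \eqref{eq:oddP} and the upper bound in \eqref{eq:reflect}, we obtain $|f(z)|\le CsN_R$ for every $R\in J$. Hence
\[
|f(z)|\le CsN\le C\sqrt{s\Lambda\,d_s(\Omega)},
\]
and $s\Lambda\asymp\beta(1-\beta)$ by \eqref{eq:const}.
\end{proof}

We now quantify strong subadditivity. For a compact set $\Omega$ with $|\Omega|=|B|$, put
\[
L=\Omega\cup B,\qquad a=\frac{|\Omega\setminus B|}{|B|}=\frac{|B\setminus\Omega|}{|B|}\ge\frac{\A(\Omega)}2,
\]
and introduce the measures
\[
\nu_+=\Lambda^{-1}v_B\,\mu_L,\qquad\nu_+'=\Lambda^{-1}v_B\,\mu_\Omega,\qquad\nu_-=\Lambda^{-1}v_\Omega\,\mu_B=v_\Omega\,m_1\,dy .
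\]
The first two are carried by $\Omega\setminus B$, and the third by $B\setminus\Omega$. By \eqref{eq:nested}, $\nu_+\le\nu_+'$. We set
\[
M=\|\nu_+\|,\qquad Z=\|\nu_+'-\nu_+\| .
\]

\begin{lemma}[Subadditivity with a remainder]\label{subadd}
If $a<1$, then
\begin{equation}\label{eq:masses}
M\ge\frac{\beta a}{1+a},\qquad\|\nu_-\|=M+Z-d_s(\Omega),
\end{equation}
and
\begin{equation}\label{eq:Z}
2\,\frac{1-\beta}{\beta}\iint\frac{d\nu_+(x)\,d\nu_-(y)}{|x-y|^n}\le2Z\le d_s(\Omega)+\beta(1-\beta)\frac{a^2}{(1-a)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\E(u_\Omega,u_B)$. By \eqref{eq:nested},
\[
\Lambda M=\Cs(L)-\Lambda,\qquad\Lambda\|\nu_+'\|=\Cs(\Omega)-X,\qquad\Lambda\|\nu_-\|=\Lambda-X .
\]
This gives the identity in \eqref{eq:masses}. By \eqref{eq:iso} it also gives $M\ge(1+a)^\beta-1\ge\beta a/(1+a)$. Furthermore,
\begin{equation}\label{eq:Zid}
\Lambda Z=\Cs(\Omega)+\Lambda-\Cs(L)-X=\int v_\Omega\,d\mu_B-\int v_\Omega\,d\mu_L .
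\end{equation}

The function $u_\Omega+u_B-u_L$ equals $1$ q.e.\ on $\Omega\cap B$. By \eqref{eq:nested}, its energy is $\Cs(L)+2X-\Cs(\Omega)-\Lambda$. In view of \eqref{eq:Zid}, this means that
\[
\Cs(\Omega\cap B)+\Cs(L)\le\Cs(\Omega)+\Lambda-2\Lambda Z .
\]
Applying \eqref{eq:iso} to the left-hand side, we find
\[
2Z\le d_s(\Omega)+2-(1+a)^\beta-(1-a)^\beta .
\]
The second inequality in \eqref{eq:Z} follows by Taylor's formula.

For the first one, note that $v_\Omega=0$ q.e.\ on $L\setminus B$. Since $\mu_B$ is the balayage of $\mu_L$ onto $B$, the measure $\mu_B-\mu_L|_B$ has density $\int_{\{|x|>1\}}P_1(x,\cdot)\,d\mu_L(x)$. Hence \eqref{eq:Zid} becomes
\[
\Lambda Z=\int_{\{|x|>1\}}\int P_1(x,y)\,v_\Omega(y)\,dy\,d\mu_L(x).
\]
It remains to observe that $P_1(x,y)\ge\frac{1-\beta}\beta\,v_B(x)\,|x-y|^{-n}m_1(y)$, by \eqref{eq:poisson}, \eqref{eq:green} and \eqref{eq:theta}.
\end{proof}

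The last two lemmas give the stability inequality for confined sets.

\begin{proposition}\label{local}
There is $\eta=\eta(n)>0$ such that, if $\Omega\subset B_{1+\eta}$ is compact, $|\Omega|=|B|$ and $\int y\,d\mu_\Omega=0$, then
\[
d_s(\Omega)\ge\eta^2\beta(1-\beta)\,a^2 .
\]
\end{proposition}

\begin{proof}
Let $\eta\le1/(4n)$ be small, and note that $a\le C\eta$. Suppose that $d_s(\Omega)<\eta^2\beta(1-\beta)a^2$, so that in particular $a>0$. By Lemma \ref{subadd},
\begin{equation}\label{eq:small}
2Z\le(1+C\eta)\,\beta(1-\beta)a^2,\qquad Z+d_s(\Omega)\le C\eta M,\qquad\|\nu_-\|\ge(1-C\eta)M .
\end{equation}
Since $\kappa\asymp1-\beta$, Lemma \ref{osc} gives
\begin{equation}\label{eq:oscsmall}
\kappa^{-1}\osc_{\partial B_\rho}u_\Omega\le C\eta\beta a\le C\eta M .
\end{equation}

\textbf{Step 1.} Let $\tilde\nu$ be the image of $\nu_+$ under $x\mapsto x/|x|$. For $\theta\in\Sp$ put
\[
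S_+(\theta)=\int\frac{d\tilde\nu(\theta')}{|\rho\theta-\theta'|^n},\qquad S_-(\theta)=\int\frac{d\nu_-(y)}{|\rho\theta-y|^n}.
\]
We show that $S_+-S_-$ is almost constant. By the definition of $\mathcal G$, for $|z|=\rho$,
\[
u_\Omega(z)-u_B(z)=\int\mathcal G(z,x)\,d\mu_\Omega(x)-\int P_1(z,y)\,v_\Omega(y)\,dy .
\]
For $1<|x|\le1+\eta$, both arguments of $\Theta$ in \eqref{eq:green} are $O(\eta)$. By \eqref{eq:theta} and $\gamma=\kappa/\Lambda$,
\[
\mathcal G(z,x)=(1+O(\eta))\,\kappa(\rho^2-1)^s\,|z-x|^{-n}\,\Lambda^{-1}v_B(x).
\]
Using $\|\nu_+'-\nu_+\|=Z\le C\eta M$, we deduce that
\[
\frac{u_\Omega(\rho\theta)-u_B(\rho\theta)}{\kappa(\rho^2-1)^s}=\int\frac{1+O(\eta)}{|\rho\theta-x|^n}\,d\nu_+'(x)-S_-(\theta)=S_+(\theta)-S_-(\theta)+O(\eta M).
\]
As $u_B$ is radial, \eqref{eq:oscsmall} implies
\begin{equation}\label{eq:balance}
\osc_{\Sp}\,(S_+-S_-)\le C\eta M .
\end{equation}

\textbf{Step 2.} The kernel $|\rho\theta-\theta'|^{-n}$ is a positive multiple of the classical Poisson kernel of the unit ball, evaluated at $\theta'/\rho$. It therefore acts on spherical harmonics of degree $\ell$ as a positive multiple of $\rho^{-\ell}$. Discarding the terms with $\ell\ge1$, we get
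\[
\int S_+\,d\tilde\nu\ge M\fint_{\Sp}S_+ .
\]
By the same Poisson formula,
\[
\fint_{\Sp}S_-=\int\frac{\rho^{2-n}}{\rho^2-|y|^2}\,d\nu_-(y)\ge\rho^{-n}\|\nu_-\| .
\]
Together with \eqref{eq:balance} and \eqref{eq:small}, these inequalities give
\begin{equation}\label{eq:interlace}
\int S_-\,d\tilde\nu\ge\int S_+\,d\tilde\nu+M\fint_{\Sp}(S_--S_+)-C\eta M^2\ge(\rho^{-n}-C\eta)M^2 .
\end{equation}

\textbf{Step 3.} For $\theta\in\Sp$ and $|y|\le1$ we have $|\rho\theta-y|\ge1/n$ and
\[
|\rho\theta-y|^2=\rho|\theta-y|^2+(\rho-1)(\rho-|y|^2)\ge\rho|\theta-y|^2 .
\]
So, if $1<|x|\le1+\eta$ and $\theta=x/|x|$, then $|x-y|\le(\rho^{-1/2}+n\eta)|\rho\theta-y|$. By \eqref{eq:interlace},
\[
\iint\frac{d\nu_+(x)\,d\nu_-(y)}{|x-y|^n}\ge(\rho^{n/2}-C\eta)\int S_-\,d\tilde\nu\ge(\rho^{-n/2}-C\eta)M^2 .
\]
Now \eqref{eq:Z} and \eqref{eq:masses} show that $2Z\ge(2\rho^{-n/2}-C\eta)\,\beta(1-\beta)a^2$. Since $2\rho^{-n/2}>2e^{-1/2}>1$, this contradicts the first inequality in \eqref{eq:small} when $\eta$ is small in terms of $n$.
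\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge2$ and $s<1$]
We may assume that $\A(\Omega)>0$. Let $\eta$ be as in Proposition \ref{local}. Apply Lemma \ref{confine} with a parameter $\eta'=\eta'(n)$ in place of $\eta$, and let $b$ be the barycenter of $\mu_{\Omega'}$. By Lemma \ref{bary}, $\Omega'-b\subset B_{1+C\eta'}\subset B_{1+\eta}$ if $\eta'$ is small enough. Proposition \ref{local}, applied to $\Omega'-b$, gives
\[
(1+\eps)(1+d_s(\Omega))-1\ge d_s(\Omega')\ge\frac{\eta^2}{16}\,\beta(1-\beta)\min\{\A(\Omega),a_0\}^2 .
\]
Since $\A(\Omega)\le2$, the minimum is at least $a_0\A(\Omega)/2$. We conclude by letting $\eps\to0$.
\end{proof}

\subsection{Orders one and above}
Here $n\ge3$. Let $1<s<n/2$, and put
\[
p=n-2s\in(0,n-2),\qquad q=\frac{n-2}p>1,\qquad b_n=(n-2)\mathcal H^{n-1}(\Sp).
\]
Let $K$ be a compact set with $V_{n-2}(K)=1$, all of whose points are regular for Newtonian potential theory. Let $\mu$ be the probability measure attaining $V_{n-2}(K)$, and let $u=|\cdot|^{2-n}*\mu$. Then $u$ is continuous, and $\{u<1\}$ is the unbounded component of $\R^n\setminus K$, where $u$ is harmonic. For $0<t\le1$ define
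\[
E_t=\{u>t\},\qquad\mu_t=-b_n^{-1}\Delta\min\{u,t\}.
\]
Thus $\mu_1=\mu$, and $\mu_t$ is a probability measure on $\{u=t\}$ with $|\cdot|^{2-n}*\mu_t=\min\{u,t\}$. In particular $I_{n-2}(\mu_t)=t$.

\begin{lemma}[Concavity]\label{concave}
Let $\eps>0$, $F(z)=(|z|^2+\eps^2)^{-p/2}$, and
\[
A(t)=\iint F(x-y)\,d\mu_t(x)\,d\mu_t(y).
\]
Then $A^q$ is continuous and concave on $(0,1]$.
\end{lemma}

\begin{proof}
Put $k=-\Delta F$. The function $F^q=(|z|^2+\eps^2)^{(2-n)/2}$ is superharmonic, which amounts to
\begin{equation}\label{eq:super}
(q-1)|\nabla F|^2\le kF .
\end{equation}
For $0<t_1<t_2\le1$, the function $\min\{u,t_2\}-\min\{u,t_1\}=\int_{t_1}^{t_2}\mathbf 1_{E_t}\,dt$ has compact support. Hence, for every smooth $\phi$,
\begin{equation}\label{eq:flow}
\int\phi\,d(\mu_{t_2}-\mu_{t_1})=-\frac1{b_n}\int_{t_1}^{t_2}\int_{E_t}\Delta\phi\,dx\,dt .
\end{equation}
Since $u$ is harmonic and nonconstant in the connected open set $\{u<1\}$, we have $\nabla u\ne0$ a.e.\ there. By the coarea formula, $t\mapsto|E_t|$ is locally absolutely continuous on $(0,1)$. It follows from \eqref{eq:flow} that $A$ is continuous on $(0,1]$ and of class $C^1$ on $(0,1)$, with
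\begin{equation}\label{eq:Aprime}
A'(t)=\frac2{b_n}\int_{E_t}k*\mu_t\,dx .
\end{equation}
Also by \eqref{eq:flow}, $k*\mu_t(x)$ is locally Lipschitz in $t$, uniformly in $x$. Since $k$ is bounded, $A'$ is locally absolutely continuous.

By Sard's theorem, almost every $t\in(0,1)$ is a regular value of $u$. For such $t$, the set $\Sigma=\{u=t\}=\partial E_t$ is a smooth compact hypersurface, and $\mu_t=g\,\mathcal H^{n-1}|_\Sigma$ with $g=|\nabla u|/b_n$. Let $\mathbf n$ be the outer unit normal of $E_t$, and put
\[
W(x,y)=g(y)\,\mathbf n(x)-g(x)\,\mathbf n(y),\qquad x,y\in\Sigma .
\]
Below, integrals over $\Sigma\times\Sigma$ are taken with respect to surface measure. We apply the divergence theorem in \eqref{eq:Aprime} and symmetrize in $x$ and $y$. As $\nabla F$ is odd, this gives
\begin{equation}\label{eq:A1}
A'(t)=-\frac1{b_n}\iint_{\Sigma\times\Sigma}\nabla F(x-y)\cdot W(x,y).
\end{equation}
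The outward normal velocity of $E_t$ is $-1/(b_ng)$. Differentiating \eqref{eq:Aprime} with the help of \eqref{eq:flow}, we obtain
\[
A''(t)=-\frac2{b_n^2}\iint_{\Sigma\times\Sigma}k(x-y)\frac{g(y)}{g(x)}-\frac2{b_n^2}\iint_{E_t\times E_t}(\Delta k)(x-y)\,dx\,dy .
\]
By the divergence theorem in both variables, the last integral equals $-\iint_{\Sigma\times\Sigma}k(x-y)\,\mathbf n(x)\cdot\mathbf n(y)$. Symmetrizing once more,
\begin{equation}\label{eq:A2}
A''(t)=-\frac1{b_n^2}\iint_{\Sigma\times\Sigma}k(x-y)\,\frac{|W(x,y)|^2}{g(x)g(y)} .
\end{equation}
Since $A(t)=\iint_{\Sigma\times\Sigma}F(x-y)g(x)g(y)$, we deduce from \eqref{eq:super}, \eqref{eq:A1}, \eqref{eq:A2} and the Cauchy--Schwarz inequality that
\[
(q-1)A'(t)^2\le\frac1{b_n^2}\left(\iint_{\Sigma\times\Sigma}\sqrt{(kF)(x-y)}\,|W(x,y)|\right)^2\le-A''(t)A(t).
\]
This says that $(A^q)''\le0$ almost everywhere. As $(A^q)'$ is locally absolutely continuous, $A^q$ is concave.
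\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $\sigma$ be the uniform probability measure on $\Sp$. The function $|\cdot|^{-p}*\sigma$ is superharmonic and equals $I_p(\sigma)$ on $\Sp$, so it is at least $I_p(\sigma)$ on $B$. Since the kernel is positive definite, every probability measure $\nu$ on $B$ satisfies
\[
I_p(\nu)\ge2\int|\cdot|^{-p}*\sigma\,d\nu-I_p(\sigma)\ge I_p(\sigma).
\]
Thus $V_p(B)=I_p(\sigma)$. Recall also that $V_{n-2}(B)=1$.

Let $K$ be nonempty and put $K_\delta=\{x\colon\operatorname{dist}(x,K)\le\delta\}$. By \eqref{eq:cap}, the capacities of $K_\delta$ tend to those of $K$ as $\delta\to0$. Every point of $K_\delta$ belongs to a closed ball contained in $K_\delta$, and is therefore regular. By this and by scaling, we may assume that $K$ is as described before Lemma \ref{concave}. In view of \eqref{eq:dual}, it is then enough to show that $I_p(\mu)\le I_p(\sigma)$.

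Since $A^q$ is concave and nonnegative, $A(t)^q/t$ is nonincreasing. So $A(1)\le t^{-1/q}I_p(\mu_t)$ for $0<t<1$. Letting $\eps\to0$, we get
\[
I_p(\mu)\le t^{-1/q}I_p(\mu_t)=I_p(\tilde\mu_t),
\]
where $\tilde\mu_t$ is the image of $\mu_t$ under $x\mapsto t^{1/(n-2)}x$. We have $u(x)\sim|x|^{2-n}$ at infinity. Hence, as $t\to0$, the supports of $\tilde\mu_t$ stay bounded, and the potentials $|\cdot|^{2-n}*\tilde\mu_t$ converge boundedly to $\min\{|x|^{2-n},1\}$. It follows that $\tilde\mu_t\to\sigma$ weakly. Moreover $I_{n-2}(\tilde\mu_t)=1$, so the pairs with $|x-y|<r$ contribute at most $r^{n-2-p}$ to $I_p(\tilde\mu_t)$. Therefore $I_p(\tilde\mu_t)\to I_p(\sigma)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $1\le s<n/2$]
For a fixed test function, $\E(\phi)$ is continuous in $s$. Hence $\limsup_{s\nearrow1}\Cs(\Omega)\le\Cn(\Omega)$, while $\Cs(B)\to b_n=\Cn(B)$ by \eqref{eq:const}. The case $s<1$ thus gives
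\[
d_1(\Omega)\ge\limsup_{s\nearrow1}d_s(\Omega)\ge c\,\A(\Omega)^2,
\]
which is the inequality of \cite{DMM}. For $1<s<n/2$, Theorem \ref{compare} and $\A(\Omega)\le2$ yield
\[
d_s(\Omega)\ge\log(1+d_s(\Omega))\ge\frac{n-2s}{n-2}\log(1+d_1(\Omega))\ge c\,(n-2s)\A(\Omega)^2 .
\]
Since $s<n/2$, this implies \eqref{eq:main}.
\end{proof}

\subsection{Dimension one}

\begin{proof}[Proof of Theorem \ref{main} for $n=1$]
Let $p=1-2s$, $|\Omega|=2$ and $\A(\Omega)>0$. Translate $\Omega$ so that $|\Omega\cap(-\infty,0]|=1$. Since $|\Omega\setminus[-1,1]|\ge\A(\Omega)$, after a reflection we may assume that
\[
\ell_0:=|\Omega\cap(1,\infty)|\ge\A(\Omega)/2 .
\]
Note that $\ell_0\le1$. For $x\in(-1,1)$ put $T(x)=\min\{y\colon|\Omega\cap(-\infty,y]|\ge1+x\}$. Then $T(x)\in\Omega$, the function $T(x)-x$ is nondecreasing, and $T(0)\le0$. For $x>1-\ell_0$ we have $T(x)>1$, and hence $T(x)-x\ge\ell_0$ by monotonicity. Set
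\[
\tau(x)=\min\{(T(x)-x)^+,\ell_0\}.
\]
Its derivative $D\tau$ is a positive measure of mass $\ell_0$ carried by $[0,1-\ell_0]$. For $x>y$ we have $T(x)-T(y)\ge x-y+\tau(x)-\tau(y)$. If in addition $x-y\ge\ell_0$, the mean value theorem gives
\[
(x-y)^{-p}-(T(x)-T(y))^{-p}\ge p\,\big(2(x-y)\big)^{-p-1}\,D\tau\big((y,x)\big).
\]
Let $\mu=m_1\,dx$. By Fubini's theorem,
\[
I_p(\mu)-I_p(T_\#\mu)\ge c\,p\int\left(\iint_{\{y<t<x,\ x-y\ge\ell_0\}}\frac{m_1(x)m_1(y)}{(x-y)^{2-2s}}\,dx\,dy\right)dD\tau(t).
\]
Given $t\in[0,1-\ell_0]$, put $\ell=1-t\in[\ell_0,1]$. We restrict the inner integral to $x\in(1-\ell/2,1)$ and $y\in(t-\ell,t-\ell/2)$. There $\ell\le x-y\le2\ell$, and $m_1(x),m_1(y)\ge c\,\ell^{-s}$ by \eqref{eq:m}. So the inner integral is at least $c$, and
\[
I_p(\mu)-I_p(T_\#\mu)\ge c\,p\,\ell_0 .
\]
Finally $I_p(\mu)=V_p(B)=1/\kappa$ and $V_p(\Omega)\le I_p(T_\#\mu)$. Therefore
\[
d_s(\Omega)\ge\frac{I_p(\mu)-I_p(T_\#\mu)}{I_p(\mu)}\ge c\,\kappa\,p\,\ell_0\ge c\,s(1-2s)\A(\Omega).\qedhere
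\]
\end{proof}

\section{\texorpdfstring{Optimality, and asymptotics as $s\nearrow n/2$}{Optimality, and asymptotics as s tends to n/2}}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $n\ge2$. As in \cite[Section 7]{WL}, we consider the ellipsoids $\Omega_\eps=T_\eps B$, where $T_\eps=\operatorname{diag}(e^\eps,e^{-\eps},1,\dots,1)$. By averaging over rotations, $\Cs(B)$ can be computed with radial test functions $\phi$. For these, Plancherel's theorem gives $\E(\phi\circ T_\eps^{-1})=\E(\phi)\fint_{\Sp}|T_\eps^{-1}\theta|^{2s}$. Hence
\begin{equation}\label{eq:ell}
1+d_s(\Omega_\eps)\le\fint_{\Sp}|T_\eps^{-1}\theta|^{2s}\,d\theta .
\end{equation}
The right-hand side is smooth and even in $\eps$, so it is $1+O(\eps^2)$. By the Brunn--Minkowski inequality, the translate of $B$ having the largest intersection with $\Omega_\eps$ is the centered one. Thus $\A(\Omega_\eps)=|\Omega_\eps\Delta B|/|B|\asymp\eps$ for small $\eps>0$, which proves (i). For (ii), take $\Omega=\Omega_{\log2}$. From \eqref{eq:ell} and $\Omega\subset B_2$ we get
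\[
d_s(\Omega)\le\min\{4^s,2^{n-2s}\}-1\le C\,s(n-2s).
\]

Let now $n=1$, and let $\Omega_\eps=[-1-\eps,-\eps]\cup[\eps,1+\eps]$ with $0<\eps\le1/2$. Then $\A(\Omega_\eps)=2\eps$. Since $\Omega_\eps\subset B_{1+\eps}$,
\[
d_s(\Omega_\eps)\le(1+\eps)^{1-2s}-1\le(1-2s)\eps .
\]
This proves (i), and also (ii) for $s\ge1/4$, with $\Omega=\Omega_{1/2}$. For $s\le1/4$, the function $\mathbf 1_\Omega$ belongs to $\Ds$ and equals $1$ q.e.\ on $\Omega$. Its Fourier transform is $O(1/(1+|\xi|))$, so that $\Cs(\Omega)\le\E(\mathbf 1_\Omega)\le2+Cs$. On the other hand $\Lambda=2+O(s)$ by \eqref{eq:const}. Hence $d_s(\Omega)\le Cs$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p=n-2s$. Jensen's inequality gives $\Cl(\Omega)\ge V_p(\Omega)^{-1/p}$. By \eqref{eq:dual} and Theorem \ref{main},
\[
\Cl(\Omega)\ge V_p(B)^{-1/p}\big(1+c_n\,s\,p\,\A(\Omega)^{\alpha_n}\big)^{1/p}.
\]
The logarithmic equilibrium measure $\mu$ of $B$ is the uniform measure on $\Sp$ if $n\ge2$, and the arcsine law if $n=1$. In both cases $I_p(\mu)<\infty$ for small $p$, and therefore
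\[
V_p(B)^{-1/p}\ge I_p(\mu)^{-1/p}\to\Cl(B)\qquad\text{as }p\to0 .
\]
In the limit we obtain $\Cl(\Omega)\ge\Cl(B)\exp\big(\tfrac n2c_n\A(\Omega)^{\alpha_n}\big)$, which implies the statement.
\end{proof}

\end{document}
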